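\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\pagestyle{plain}

\title{Hyperbolic polynomials and analytic families of symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

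\begin{abstract}
Consider a monic polynomial $P(x,z)$ of degree $d$ in $z$, with coefficients real analytic in $x$, whose roots are real for every $x$. If $x$ ranges over an open subset of $\R^2$, or over any connected noncompact analytic surface, we prove that $P$ is the characteristic polynomial of an analytic family of symmetric $d\times d$ matrices. For $d=2$ this is the two squares theorem going back to Rellich, and for homogeneous $P$ it is the Lax conjecture, proved by Helton and Vinnikov. With three or more parameters the statement is false, even for the powers of $P$. We prove that nevertheless, for any number of parameters and near any compact set, $P$ divides the characteristic polynomial of an analytic family of symmetric matrices. Thus, locally, the roots of analytic hyperbolic polynomials and the eigenvalues of analytic symmetric matrices are the same functions. Both results have counterparts for antisymmetric matrices.
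\end{abstract}

\maketitle

\section{Introduction}

Rellich's analytic perturbation theory \cite{Re1}, \cite{Re2} starts from a fact about polynomials. Call
\begin{equation}\label{P}
P(x,z)=z^d+a_1(x)z^{d-1}+\dots+a_d(x)
\end{equation}
{\it hyperbolic} if the $a_j$ are real analytic and all roots of $P(x,\cdot)$ are real for every $x$. Characteristic polynomials of analytic families of symmetric matrices are hyperbolic, and Rellich showed that in one parameter the roots of a hyperbolic polynomial can be labelled analytically. Kurdyka and Paunescu \cite{KP} extended the theory to several parameters. They proved that the roots are locally Lipschitz, and that roots and eigenvectors become analytic after blowing up. For differentiable coefficients the Lipschitz property is due to Bronshtein \cite{Bro}. Later developments are found in \cite{PRo} and in the survey \cite{PR}.

In all this work polynomials and matrices need separate treatments. The reason, pointed out in \cite[\S4.1]{KP}, is that a hyperbolic polynomial need not be the characteristic polynomial of an analytic symmetric matrix. The question of when it is goes back to Rellich \cite[Chapter I, \S2]{Re2}. In one parameter a diagonal matrix will do. For $z^2-f(x)$ one has to write the nonnegative function $f$ as a sum of two squares, which is always possible in two variables and not always possible in three. To our knowledge the question has remained open in two parameters for $d\ge3$, apart from the polynomial cases recalled below, and it was not known what survives in more parameters. We answer both questions.

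For two parameters there is no obstruction. Theorem \ref{two} says that every hyperbolic polynomial on a connected noncompact analytic surface is the characteristic polynomial of an analytic family of symmetric matrices of size $d$. No condition is imposed on the discriminant. The germ of this statement at a single point already contains the Lax conjecture \cite{Lax}, that is, the theorem of Helton and Vinnikov \cite{HV}, and also Hanselka's theorem \cite{Ha} on symmetric matrices over $\R[t]$. We use neither result. The main step is topological. Hyperbolicity makes the link of the normalized surface $P=0$, divided by complex conjugation, a branched covering of the $3$-sphere. The matrix then comes from the fact that closed oriented $3$-manifolds are parallelizable.

From three parameters on, there are hyperbolic polynomials no power of which is a characteristic polynomial (Example \ref{motzkin}). Our second result shows that the obstruction disappears once further eigenvalues are allowed. By Theorem \ref{many}, near any compact set of parameters, in any dimension, $P$ divides the characteristic polynomial of an analytic family of symmetric matrices. So every local property of analytic eigenvalues that passes to factors holds for the roots of all hyperbolic polynomials. For example, the Lipschitz theorem of \cite{KP} does follow from the classical inequalities for eigenvalues. The proof uses a desingularization of the hypersurface $P=0$, on which the root $z$ turns out to satisfy Hadamard's lemma with respect to the original parameters. Quillen's theorem on positive Hermitian forms converts this into a symmetric matrix. We obtain no bound for its size.

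In the last section we deduce the corresponding statements for antisymmetric matrices.

\section{Hyperbolic polynomials}

We collect three simple facts. Manifolds are Hausdorff, second countable and without boundary, unless stated otherwise. We write $\cO(M)$ for the ring of real analytic functions on $M$, and $\cS_d$ for the space of real symmetric $d\times d$ matrices. Statements of \cite{KP} are quoted with their numbers in the arXiv version.

\subsection{Factors}\label{factors}
A monic factor of a hyperbolic polynomial, with complex valued analytic coefficients, has real roots at real points. Hence it has real coefficients and is hyperbolic.

Let $R$ be the ring of analytic functions on a connected manifold, or the ring of analytic germs along a connected compact set. Then $R$ is an integrally closed domain. So a hyperbolic $P\in R[z]$ is a product of monic hyperbolic polynomials in $R[z]$ that are irreducible over the field of fractions of $R$. Taking block diagonal matrices, we may therefore assume in both of our theorems that $P$ is irreducible. Its discriminant is then not identically zero.

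\subsection{Multiplicity}

\begin{lemma}[{cf. \cite[Lemma 3.6]{KP}}]\label{order}
Let $P$ be hyperbolic near $0\in\R^n$, with $P(0,z)=z^d$. Then $a_j$ vanishes at $0$ to order at least $j$. In other words the hypersurface $P=0$ has multiplicity $d$ at the origin.
\end{lemma}

\begin{proof}
By Rellich's theorem the roots of $P(tx,z)$ are analytic in $t$, for every fixed $x$. They vanish at $t=0$, so $a_j(tx)=O(t^j)$.
\end{proof}

\subsection{Smooth points of the discriminant}

\begin{lemma}\label{smooth}
Let $P$ be hyperbolic near $0\in\R^n$, and suppose that its discriminant is a unit times a power of $x_1$.
\begin{enumerate}
\item Near $0$ we have $P=\prod_i(z-\lambda_i(x))$ with real analytic $\lambda_i$.
\item If $P$ is the characteristic polynomial of an analytic symmetric matrix $A$, then $A=\sum_i\lambda_i\Pi_i$ near $0$, where the $\Pi_i$ are analytic, mutually orthogonal projections of rank one.
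\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a case of \cite[Proposition 6.6]{KP}. Part (ii) is a case of \cite{PRo}, and can be seen directly. Each $\lambda_i-\lambda_j$ divides the discriminant. Hence the spectral projection $\Pi_i=\prod_{j\ne i}(A-\lambda_jI)/(\lambda_i-\lambda_j)$ is an analytic matrix divided by a power of $x_1$. It is bounded, so it is analytic. The remaining assertions extend to $x_1=0$ by continuity.
\end{proof}

\section{Two-parameter families are characteristic polynomials}

\begin{theorem}\label{two}
Let $M$ be a connected noncompact real analytic surface, for instance a domain in $\R^2$. Let $P$ be a hyperbolic polynomial of degree $d$ with coefficients in $\cO(M)$. Then there is an analytic map $A:M\to\cS_d$ such that
$$
P(x,z)=\det(zI-A(x)),\qquad x\in M,\ z\in\R .
$$
\end{theorem}

The proof occupies Section \ref{prooftwo}. We first compare the theorem with earlier results and show that its hypotheses are needed.

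\subsection{Sums of two squares and the Lax conjecture}
For $P=z^2-f$ the theorem says that a nonnegative $f\in\cO(M)$ is a sum of two squares. This is due to Rellich for germs. For the global statement see Bochnak, Kucharz and Shiota \cite{BKS} and Jaworski \cite{Ja}.

In higher degree the known cases are polynomial. Suppose that each $a_j$ is a form of degree $jm$ on $\R^2$, and let $A$ be given by Theorem \ref{two}. The sum of the squares of the entries of $A$ is $\tr A^2=a_1^2-2a_2$, a form of degree $2m$. Hence $A(x)=O(|x|^m)$, and $\lim_{t\to0}t^{-m}A(tx)$ is a symmetric matrix of forms of degree $m$ with characteristic polynomial $P$. For $m=1$ this is the Lax conjecture, see \cite{HV} and \cite{LPR}. For arbitrary $m$ it is the theorem of \cite{Ha}. So Theorem \ref{two} gives a new proof of both.

Lax's question concerned hyperbolic operators with constant coefficients in three independent variables. In two independent variables we can now allow variable coefficients, with characteristics of arbitrarily varying multiplicity.

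\begin{corollary}
Let $\partial_t^d+\sum_{j=1}^d a_j(t,x)\partial_t^{d-j}\partial_x^j$ have real analytic coefficients and real characteristics in a domain of $\R^2$. Then its symbol is the determinant of the symbol of a symmetric hyperbolic system $\partial_t-A(t,x)\partial_x$ with analytic coefficients in the same domain.
\end{corollary}

\subsection{Sharpness}

\begin{exam}
The theorem fails on the sphere $S^2\subset\R^3$. Take $P=z^2-(1-x_3)$. A symmetric matrix would give $1-x_3=a^2+b^2$. The map $(a,b):S^2\to\R^2$ would have exactly one zero. This zero would be nondegenerate, because the Hessian of $1-x_3$ at the north pole is. But a map from a closed surface to $\R^2$ has degree zero.
\end{exam}

\begin{exam}\label{motzkin}
Let $n\ge3$ and $d\ge2$. Motzkin's form
$$
f=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2
$$
is nonnegative and is not a sum of squares of polynomials. Put $P=z^{d-2}(z^2-f)$. Suppose that $P^m$ were the characteristic polynomial of an analytic symmetric, or even Hermitian, matrix $A$ near $0\in\R^n$. Then $2mf=\tr A^2$ would be a sum of squares of analytic germs. Comparing the terms of lowest degree gives a contradiction.
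\end{exam}

\section{Proof of Theorem \ref{two}}\label{prooftwo}

We first treat germs. As in \cite{Ha}, we look for a lattice on which a scaled trace form is unimodular and positive definite. This method goes back to Bender \cite{Be}, and it requires a positive square root of the different. On curves, square roots of the canonical class correspond to spin structures \cite{At}. We shall obtain the square root on a singular surface from a spin structure on a $3$-manifold.

\subsection{The spectral surface}
In \S\S4.1--4.3 we put $R=\R\{x_1,x_2\}$, denote its field of fractions by $F$, and let $P\in R[z]$ be irreducible and hyperbolic. Let $L=F[z]/(P)$ and let $\tilde B$ be the integral closure of $R$ in $L$. It is a finite $R$-module. For a prime $\p$ of $\tilde B$ of height one, $v_\p$ is the corresponding valuation and $e_\p$ is its ramification index over $R$.

Choose $\varepsilon>0$ so small that, in the ball $U=\{|x|<2\varepsilon\}\subset\C^2$, the coefficients of $P$ are holomorphic, $P$ is hyperbolic at real points, and the zero set $\Delta$ of the discriminant is smooth and transverse to the spheres $|x|=\mathrm{const}$ away from $0$. Let $Y$ be the normalization of $\{P=0\}\subset U\times\C$, and let $\pi:Y\to U$ be the projection. Complex conjugation lifts to an antiholomorphic involution $\tau$ of $Y$.

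By \S\ref{factors}, $P$ remains irreducible over $\C\{x_1,x_2\}$. So $\pi^{-1}(0)$ is a single point $y_0$, and $\cO_{Y,y_0}=\tilde B\otimes_\R\C$. Complexification is unramified, so $v_\p$ and $e_\p$ may be computed along any irreducible curve germ of $(Y,y_0)$ lying over $\p$. Put $Y^*=Y\setminus\{y_0\}$. We need three properties.

\smallskip
(a) {\it The surface $Y^*$ is smooth, and $\pi$ is locally of the form $(u,t)\mapsto(u^e,t)$.} When $e>1$, the first coordinate on the target is an equation of $\Delta$. This is the standard form of a normal covering branched along a smooth curve. Let $\Gamma\subset Y^*$ be the smooth curve on which $e>1$.

\smallskip
(b) {\it The fixed points of $\tau$ in $Y^*$ are exactly the points over $\R^2$, and none of them lies on $\Gamma$.} Indeed, near a real point $x\ne0$ Lemma \ref{smooth}(i) applies. There $Y$ is the disjoint union of the complexified graphs of real analytic roots. We call these fixed points {\it real}.

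\smallskip
(c) Let $S$ be the sphere $|x|=\varepsilon$ and $V=\pi^{-1}(S)$. {\it There is a $\tau$-equivariant diffeomorphism of pairs}
$$
(Y^*,\Gamma)\simeq(V,V\cap\Gamma)\times(0,2\varepsilon).
$$
Indeed, $|\pi|$ is a proper $\tau$-invariant submersion on $Y^*$ and on $\Gamma$. Lift the unit vector field of the interval to a vector field tangent to $\Gamma$, average it under $\tau$, and integrate.

\subsection{A double covering}

\begin{lemma}\label{spin}
Let $\varphi:V_1\to V_2$ be a smooth map of closed oriented $3$-manifolds. Suppose that it is an orientation preserving local diffeomorphism outside a link $\kappa\subset V_1$, and that near each point of $\kappa$ it has the form $(u,s)\mapsto(u^e,s)$, with $u\in\C$, $s\in\R$. Then there is a double covering of $V_1\setminus\kappa$ whose monodromy along a small meridian at such a point is $(-1)^{e-1}$.
\end{lemma}

\begin{proof}
By Stiefel's theorem \cite{St} both manifolds are parallelizable. In positively oriented global frames, the differential of $\varphi$ is a map $V_1\setminus\kappa\to GL_3^+(\R)$. We have $\pi_1(GL_3^+(\R))=\mathbb Z/2$, and we pull back the universal covering.

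Near a point of $\kappa$ the two frames differ from the coordinate frames by matrices defined on a ball, and these do not affect the monodromy. In coordinates, the differential is multiplication by $eu^{e-1}$ on $\C$ and the identity on $\R$. Along a meridian it therefore represents $e-1$ times the generator of $\pi_1(GL_3^+(\R))$.
\end{proof}

\begin{proposition}\label{g}
There is a nonzero $g\in\tilde B$ which is nonnegative at the real points near $y_0$ and satisfies
\begin{equation}\label{parity}
v_\p(g)\equiv e_\p-1\pmod 2
\end{equation}
for every prime $\p$ of height one.
\end{proposition}

\begin{proof}
Conjugation preserves the orientation of $S$ and fixes the circle $S\cap\R^2$. Near this circle $S$ is a product of the circle with a disc, with coordinate $b=\operatorname{Im}x_1+i\operatorname{Im}x_2$, and conjugation acts by $b\mapsto-b$. Using $b^2$ as a coordinate, we make the quotient $\bar S$ a closed oriented smooth $3$-manifold.

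Now consider $\bar V=V/\tau$. By (b), near a fixed point $\pi$ is an equivariant local diffeomorphism, and we use it to transport the smooth structure of $\bar S$ to $\bar V$. Again by (b), every other point of $V$ lies over a nonreal point, so that both involutions act freely there. Thus $\bar V$ is a closed oriented $3$-manifold. By (a) and transversality, the induced map $\bar V\to\bar S$ satisfies the hypotheses of Lemma \ref{spin} with $\kappa=(V\cap\Gamma)/\tau$, and with the same indices $e$.

Pull back the resulting double covering by the $\tau$-invariant map
$$
Y^*\setminus\Gamma\longrightarrow V\setminus\Gamma\longrightarrow\bar V\setminus\kappa
$$
given by (c). We obtain a double covering $W^\circ$ of $Y^*\setminus\Gamma$, with monodromy $(-1)^{e-1}$ around $\Gamma$. Since the map is invariant, $\tau$ lifts to an involution $\tau'$ of $W^\circ$, which commutes with the deck transformation $\iota$ and {\it fixes both points over every real point}.

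We use the theorem of Grauert and Remmert (see \cite[XII, 5.4]{SGA}): a finite unramified covering of the complement of a nowhere dense analytic subset of a normal space extends uniquely to a normal space finite over the whole space. So $W^\circ$ extends to a normal surface $W$, finite of degree two over $Y$. By uniqueness $\iota$ and $\tau'$ extend to $W$.

Consider the germs of holomorphic functions $h$ on $W$, along the fibre over $y_0$, such that $h\circ\iota=-h$. They form an $\cO_{Y,y_0}$-module of rank one, on which $h\mapsto\overline{h\circ\tau'}$ is an antilinear involution. Choose $h\ne0$ fixed by this involution, and put $g=h^2$. Then $g$ is a nonzero element of $\tilde B$. The function $h$ is real at the fixed points of $\tau'$, so $g\ge0$ at real points.

Along a curve of $Y$ over which $W$ is unramified, the order of $h^2$ is even. Along a curve $u=0$ over which $W$ is ramified, $h$ is an odd function of $\sqrt u$, and the order of $h^2$ is odd. The second case occurs exactly when $e$ is even. This proves \eqref{parity}.
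\end{proof}

\subsection{The theorem for germs}

\begin{proposition}\label{local}
Every hyperbolic polynomial of degree $d$ over $\R\{x_1,x_2\}$ is the characteristic polynomial of a symmetric $d\times d$ matrix over $\R\{x_1,x_2\}$.
\end{proposition}

\begin{proof}
We may assume that $P$ is irreducible. Take $g$ from Proposition \ref{g}. The numbers $m_\p=\frac12(v_\p(g)+e_\p-1)$ are integers, almost all zero. Define
$$
\Lambda=\{a\in L:\ v_\p(a)\ge-m_\p\text{ for all }\p\},\qquad
\beta(a,b)=\operatorname{Tr}_{L/F}(gab).
$$
Then $\Lambda$ is a fractional ideal of $\tilde B$, hence a finite $R$-module of rank $d$. The primes of height one of $\tilde B$ are those lying over the primes $\q$ of height one of $R$. Thus $\Lambda=\bigcap_\q\Lambda_\q$, which means that $\Lambda$ is a reflexive $R$-module. As $R$ is regular local of dimension two, $\Lambda$ is free.

Fix $\q$. The lattice $\Lambda_\q$ is given by the inequalities $v_\p\ge-m_\p$ for $\p$ over $\q$. The residue characteristic is zero, so by Dedekind's theorem the different of $\tilde B_\q$ over $R_\q$ has order $e_\p-1$ at $\p$. The dual of $\Lambda_\q$ with respect to $\beta$ is therefore given by
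$$
v_\p(b)+v_\p(g)-m_\p\ge-(e_\p-1),\quad\text{that is,}\quad v_\p(b)\ge-m_\p .
$$
So $\Lambda_\q$ is self-dual. Let $G$ be the Gram matrix of $\beta$ in a basis of $\Lambda$. Its entries lie in $\bigcap_\q R_\q=R$. Its determinant is a unit in every $R_\q$, hence a unit in $R$.

For $a\in\Lambda$ and for real $x$ near $0$, outside a curve, we have
$$
\beta(a,a)(x)=\sum_{y\in\pi^{-1}(x)}g(y)a(y)^2\ge0,
$$
since all these points $y$ are real. So $G(0)$ is positive semidefinite. Being invertible, it is positive definite. Then $G^{-1/2}$ is analytic and provides an orthonormal basis of $\Lambda$. Multiplication by $z$ preserves $\Lambda$ and is self-adjoint for $\beta$. Its matrix in this basis is symmetric, and its characteristic polynomial is $P$, because $\Lambda\otimes_RF=F[z]/(P)$.
\end{proof}

\subsection{Gluing}
Now let $P$ be an irreducible hyperbolic polynomial on $M$. Let $\Sigma$ be the set of points at which the discriminant is not a unit times a power of a local coordinate. These are the real singular points of the reduced complexified discriminant curve, so $\Sigma$ is closed and discrete. By Lemma \ref{smooth}(i), the germs of analytic roots of $P$ form a $d$-sheeted covering $q:Z\to M\setminus\Sigma$. It carries a tautological analytic function $\lambda:Z\to\R$.

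Let $\ell$ be a Euclidean line bundle on $Z$. Its transition functions are $\pm1$, so it is analytic and is determined by its class in $H^1(Z;\F_2)$. Let $q_*\ell$ be the Euclidean bundle with fibres $\bigoplus_{y\in q^{-1}(x)}\ell_y$. Multiplication by $\lambda$ is an analytic self-adjoint endomorphism of $q_*\ell$ with characteristic polynomial $P$.

By Proposition \ref{local} we can choose a locally finite family of disjoint closed discs $D_s$, centred at the points $s\in\Sigma$, and analytic symmetric matrices $A_s$ near $D_s$ with characteristic polynomial $P$. By Lemma \ref{smooth}(ii), the eigenlines of $A_s$ form a line bundle $\ell_s$ on $q^{-1}(D_s\setminus\{s\})$, and over the punctured disc
\begin{equation}\label{iso}
(\R^d,A_s)\simeq(q_*\ell_s,\lambda).
\end{equation}
We shall find an $\ell$ which restricts to every $\ell_s$ and for which $q_*\ell$ is orientable.

Let $M_0$ be the complement of the interiors of the discs. It is a connected noncompact surface with boundary, and a deformation retract of $M\setminus\Sigma$. For every local system $\mathcal F$ of finite dimensional $\F_2$-vector spaces on $M_0$, duality gives
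\begin{equation}\label{vanish}
H^2(M_0,\partial M_0;\mathcal F)\simeq H^0_c(M_0;\mathcal F^\vee)^\vee=0 .
\end{equation}
Taking $\mathcal F=q_*\F_2$, we see that $H^1(M_0;q_*\F_2)\to H^1(\partial M_0;q_*\F_2)$ is onto. Hence some line bundle $\ell$ on $Z$ restricts to all the $\ell_s$.

By \eqref{iso}, the class $w_1(q_*\ell)$ vanishes on $\partial M_0$. So it comes from a class $\alpha\in H^1(M_0,\partial M_0;\F_2)$. Summation over the fibres is a surjection $\tr:q_*\F_2\to\F_2$. Applying \eqref{vanish} to its kernel, we get $\alpha=\tr\alpha'$ with $\alpha'\in H^1(M_0,\partial M_0;q_*\F_2)$. Twist $\ell$ by the line bundle defined by $\alpha'$. This does not change $\ell$ over the punctured discs. It adds the image of $\tr\alpha'$ to $w_1(q_*\ell)$, as one sees by taking the determinant of the monodromy, which is a signed permutation matrix. So now $q_*\ell$ is orientable.

Gluing by \eqref{iso}, we obtain an analytic Euclidean bundle $E$ of rank $d$ on $M$, with an analytic self-adjoint endomorphism whose characteristic polynomial is $P$. The bundle is orientable off $\Sigma$, hence on $M$. A noncompact surface has the homotopy type of a graph, so $E$ has a continuous frame. Analytic sections of $E$ are dense among continuous ones in the fine topology, by the theorems of Grauert \cite{Gr} and Whitney. So $E$ has an analytic frame, which we make orthonormal by the Gram--Schmidt process. The matrix of the endomorphism in this frame is the required $A$. Theorem \ref{two} is proved.

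\section{Roots of hyperbolic polynomials are eigenvalues}

We turn to an arbitrary number of parameters. In view of Example \ref{motzkin}, an additional factor has to be allowed.

\begin{theorem}\label{many}
Let $P$ be a hyperbolic polynomial on a real analytic manifold $M$ of any dimension, and let $K\subset M$ be compact. Then there are an integer $N$, a neighbourhood $\Omega$ of $K$, an analytic map $A:\Omega\to\cS_N$ and a monic polynomial $Q$ with coefficients in $\cO(\Omega)$ such that
$$
P(x,z)\,Q(x,z)=\det(zI-A(x)),\qquad x\in\Omega,\ z\in\R .
$$
\end{theorem}

We prove this in Section \ref{proofmany}.

\subsection{Eigenvalues of symmetric matrices over rings}
Krakowski \cite{Kr} proved that a totally real algebraic element over a field is an eigenvalue of a symmetric matrix over that field. In our setting this concerns matrices with meromorphic entries, and the difficulty is to remove the denominators. For totally real algebraic integers this was done by Estes \cite{Es}.

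The closest earlier results are due to Kummer \cite{Ku1}, \cite{Ku2}. In particular he proved that over an integral domain every {\it strictly} real rooted polynomial divides the characteristic polynomial of a symmetric matrix. The idea of producing the matrix from a positive definite Gram matrix is taken from his work. Strictness means that the roots never collide, which excludes precisely the points of interest in perturbation theory. In Theorem \ref{many} the collisions are arbitrary.

\begin{rema}
One should not expect the roots of $Q$ to lie between the smallest and the largest root of $P$. For homogeneous $P$, the linear part of $A$ at $0$ would then exhibit the hyperbolicity cone of $P$ as a spectrahedron. Such a description exists for strictly hyperbolic forms \cite{KN}, but a counterexample to the general statement has been announced in \cite{OAI}.
\end{rema}

\subsection{Lipschitz roots and Hilbert's 17th problem}
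By Weyl's inequality the ordered eigenvalues of $A$ are locally Lipschitz. A continuous root of $P$ is a continuous selection among them, so it is locally Lipschitz too. This recovers \cite[Theorem 4.1]{KP}, which is not used in our proof.

The case $P=z^2-f$ gives a certificate of nonnegativity without denominators.

\begin{corollary}
An analytic function $f$ is nonnegative near a compact set $K$ if and only if $\det(fI-A^2)=0$ near $K$ for some analytic symmetric matrix $A$.
\end{corollary}

If $K$ is connected, there is then a nonzero analytic vector $v$ near $K$ with $A^2v=fv$. Hence $f|v|^2=|Av|^2$, and $f$ is a sum of squares of meromorphic functions. So the corollary refines the solution of Hilbert's 17th problem near compact sets, due to Ruiz and Jaworski (see \cite[Chapter VIII]{ABR}).

\section{Proof of Theorem \ref{many}}\label{proofmany}

The following observation guides the proof. Suppose that $A(x)v=zv$ and $A(x')v'=z'v'$, with $A$ symmetric. Then
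$$
(z-z')\,v^Tv'=v^T\bigl(A(x)-A(x')\bigr)v' .
$$
If $v'$ is close to $\bar v\neq0$, then $v^Tv'\ne0$. So, on a space where the eigenvectors are analytic, $z-z'$ belongs to the ideal generated by the $x_i-x_i'$ near every pair of conjugate points over a real $x$. We shall prove this property directly for hyperbolic polynomials, and then show that it is sufficient. It is a stronger form of the integral dependence by which Pham and Teissier \cite{PT} describe Lipschitz functions.

\subsection{Hadamard's lemma on a desingularization}
For a function $\phi$ on a space $X$, we denote by $\phi$ and $\phi'$ its pullbacks to $X\times X$ by the first and second projection.

\begin{lemma}\label{hadamard}
Let $P$ be hyperbolic near $0\in\R^n$, and let $Y_0\subset\C^n\times\C$ be the hypersurface $P=0$ over a neighbourhood of $0$. Let
$$
Y_r\to\dots\to Y_1\to Y_0
$$
be blowings-up with smooth, nowhere dense centres, invariant under conjugation. Assume that the multiplicity of each $Y_i$ is locally constant along the centre in $Y_i$, and that $Y_r$ is smooth. Then for every point $p\in Y_r$ over $x=0$, real or not,
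$$
z-z'\in\dd:=(x_1-x_1',\dots,x_n-x_n')\quad\text{in }\cO_{Y_r\times Y_r,(p,\bar p)} .
$$
\end{lemma}

\begin{proof}
We use induction on $r$, for all $P$ at once. The image $p_0\in Y_0$ of $p$ is real, by hyperbolicity, so it is also the image of $\bar p$. We may therefore replace $P$ by its Weierstrass factor at $p_0$, whose degree we again call $d$. The assertion is unaffected by a real analytic change of the coordinates $x$, and by adding to $z$ a real analytic function of $x$. So we may assume that $p_0=0$, $P(0,z)=z^d$ and $a_1=0$. By Lemma \ref{order}, $Y_0$ has multiplicity $d$ at $p_0$.

If $r=0$, then $d=1$, so $z=0$ on $Y_0$ and we are done. Let $r\ge1$. If the first centre $D$ does not contain $p_0$, we omit the first blowing-up. Otherwise $P$ has order $d$ at every point of $D$ near $p_0$. Hence $\partial_z^{d-1}P=d!\,z$ vanishes on $D$. In suitable real coordinates
$$
D=\{z=x_1=\dots=x_k=0\},\qquad k\ge1,
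$$
and $P\in(z,x_1,\dots,x_k)^d$. Thus $a_j\in(x_1,\dots,x_k)^j$ for all $j$.

In the chart of the blowing-up where $z$ generates the exceptional ideal, the equation $1+\sum_ja_j/z^j=0$ shows that the $x_i/z$, $i\le k$, have no common zero on $Y_1$. So $Y_1$ is covered by the other $k$ charts. We may assume that the image $p_1$ of $p$, and with it $\bar p_1$, lies in the chart
$$
x_1=u_1,\quad x_i=u_1u_i\ \ (2\le i\le k),\quad x_i=u_i\ \ (i>k),\quad z=u_1\zeta .
$$
There $Y_1$ is defined by $P_1(u,\zeta)=u_1^{-d}P(x(u),u_1\zeta)$. This polynomial is monic in $\zeta$ and has analytic coefficients. For real $u$ its roots are real when $u_1\ne0$, hence always, by continuity. So $P_1$ is hyperbolic.

For $2\le i\le k$ we have $u_1(u_i-u_i')=(x_i-x_i')-u_i'(x_1-x_1')$. Therefore
\begin{equation}\label{key}
u_1-u_1'\in\dd\qquad\text{and}\qquad u_1(u_i-u_i')\in\dd\quad\text{for all }i .
\end{equation}
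There are two cases.

\begin{itemize}
\item {\it The point $u(p_1)$ is not real.} Then some $u_i-u_i'$ is a unit at $(p,\bar p)$. By \eqref{key}, both $u_1$ and $u_1'$ belong to $\dd$. Hence so does $z-z'=u_1\zeta-u_1'\zeta'$.
\item {\it The point $u(p_1)$ is real.} We apply the induction hypothesis to $P_1$ near this point. It gives $\zeta-\zeta'\in(u_1-u_1',\dots,u_n-u_n')$. By \eqref{key},
$$
z-z'=u_1(\zeta-\zeta')+(u_1-u_1')\zeta'\in\dd .
$$
\end{itemize}
This completes the induction.
\end{proof}

\begin{rema}
For the cusp $z^2=x^3$, which is not hyperbolic, the conclusion fails. On the normalization $x=t^2$, $z=t^3$, we have $t^3-t'^3\notin(t^2-t'^2)$.
\end{rema}

\subsection{Choice of an ideal}
We may assume that $M$ is connected, since matrices on different components can be brought to the same size by adding zero blocks. Enlarging $K$, we may assume that it is a connected finite union of closed coordinate balls. From now on $R$ is the ring of germs of analytic functions along $K$.

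We use the following facts, see \cite{Fr} and \cite[Chapter VIII]{ABR}. The ring $R$ is a regular Noetherian domain. For $x\in K$, its localization $R_x$ at the maximal ideal of $x$ is excellent, and has the same completion as the ring of analytic germs at $x$.

By \S\ref{factors} we may assume that $P$ is irreducible, so that $B=R[z]/(P)$ is a domain. For a nonzero ideal $J\subset B$, let $Y_J$ be the blowing-up of $\Spec B$ along $J$. If $p$ is a complex point of $Y_J$ over $x\in K$, then so is $\bar p$, and $(p,\bar p)$ is a complex point of the scheme $Y_J\times_RY_J$. We say that $J$ is {\it good at $x$} if, for every such $p$, the function $z-z'$ is zero in the local ring of $Y_J\times_RY_J$ at $(p,\bar p)$.

\begin{lemma}\label{good}
For every $x\in K$ there is an ideal which is good at $x$. If $J$ is good at $x$, then so is $JJ'$ for every nonzero ideal $J'$.
\end{lemma}

\begin{proof}
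We use Hironaka's theorem \cite[Main Theorem I*]{Hi} in the following form. An integral scheme of finite type over an excellent local $\mathbb Q$-algebra becomes regular after finitely many blowings-up with regular nowhere dense centres, along which the successive schemes are normally flat. Apply this to $\Spec(B\otimes_RR_x)$. A finite composition of blowings-up of a Noetherian scheme is a blowing-up. So the resulting scheme is the blowing-up of a nonzero ideal of $B\otimes_RR_x$, which is the localization of an ideal $J\subset B$.

Pass to the associated complex analytic spaces over a neighbourhood of $x$. At the points over $x$, the algebraic local rings (after complexification) and the analytic local rings have the same completions. So regularity and normal flatness are preserved. Normal flatness along a smooth centre implies that the multiplicity is locally constant along it. Hence Lemma \ref{hadamard} applies, and $z-z'$ is zero in the analytic local ring of the fibre product at $(p,\bar p)$. The algebraic local ring embeds in the analytic one, by faithful flatness. So $J$ is good at $x$.

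The second assertion holds because $Y_{JJ'}$ maps to $Y_J$ over $\Spec B$.
\end{proof}

We now express this property by forms. Let $b_0,\dots,b_m$ generate $J$ as an $R$-module, and let $w=(w_0,\dots,w_m)$ and $w'$ be two sets of variables. For $k\ge1$, the substitution $w=b$ maps the forms of degree $k$ in $R[w]$ onto $J^k$. The forms mapped to zero define $Y_J$ as a closed subscheme of $\PP^m_R$.

In the same way, a form $H\in R[w,w']$ of bidegree $(k,k)$, $k\ge1$, determines an element $[H]\in J^k\otimes_RJ^k$. We call $H$ {\it balanced} if
$$
(z\otimes1-1\otimes z)[H]=0\quad\text{in }J^k\otimes_RJ^k .
$$
Balanced forms of a given bidegree form an $R$-module. They remain balanced when multiplied by a form of bidegree $(l,l)$, and when $w$ and $w'$ are interchanged.

\begin{lemma}\label{forms}
The ideal $J$ is good at $x$ if and only if for every $w\in\C^{m+1}\setminus\{0\}$ there is a balanced form $H$ with $H(x;w,\bar w)\ne0$.
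\end{lemma}

\begin{proof}
If $w$ does not represent a point of $Y_J$ over $x$, there is a form $h$ with $h(b)=0$ and $h(x;w)\ne0$. Then $h(w)h(w')$ is balanced and does not vanish at $(x;w,\bar w)$. So only points $p$ of $Y_J$ matter.

Suppose that $w_i\ne0$ at $p$. The chart $w_i\ne0$ of $Y_J$ has coordinate ring $\varinjlim_kJ^k$, the transition maps being multiplication by $b_i$. Hence the chart $w_iw_i'\neq0$ of $Y_J\times_RY_J$ has coordinate ring $\varinjlim_kJ^k\otimes_RJ^k$. The function $z-z'$ is zero in the local ring at $(p,\bar p)$ exactly when it is annihilated by an element of this ring that does not vanish at $(p,\bar p)$. Such an element has the form $H/(w_iw_i')^k$. The annihilation means that $(w_iw_i')^lH$ is balanced for some $l$.
\end{proof}

By Lemma \ref{forms} and the compactness of $\PP^m(\C)$, the set of points of $K$ at which a given ideal is good is open in $K$. By Lemma \ref{good} and the compactness of $K$, a finite product of ideals is then good at every point of $K$. We fix such an ideal $J$.

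\subsection{A positive tensor}
Put $\langle w,w'\rangle=\sum_iw_iw_i'$. We shall use Quillen's theorem \cite{Qu}, see also \cite{CD}: {\it if a Hermitian form $H(w,\bar w)$ of bidegree $(k,k)$ is positive on $\C^{m+1}\setminus\{0\}$, then the matrix of coefficients of $\langle w,\bar w\rangle^lH(w,\bar w)$ is positive definite for all large $l$.}

\begin{proposition}\label{tensor}
There are an integer $k\ge1$ and generators $e_1,\dots,e_N$ of the $R$-module $J^k$ such that
\begin{equation}\label{balance}
\sum_ize_i\otimes e_i=\sum_ie_i\otimes ze_i\quad\text{in }J^k\otimes_RJ^k .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{forms} and the compactness of $K\times\PP^m(\C)$, there are finitely many balanced forms $H_\nu$ such that the functions $H_\nu(x;w,\bar w)$ have no common zero with $x\in K$ and $w\ne0$. Multiplying by powers of $\langle w,w'\rangle$, we give them the same bidegree. Put
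$$
H(x;w,w')=\sum_\nu H_\nu(x;w,w')\,H_\nu(x;w',w).
$$
This form is balanced, and symmetric in $w$ and $w'$. As the coefficients are real,
$$
H(x;w,\bar w)=\sum_\nu|H_\nu(x;w,\bar w)|^2>0\qquad(x\in K,\ w\ne0).
$$
Write
$$
\langle w,w'\rangle^lH(x;w,w')=\mu(w)^TG_l(x)\,\mu(w'),
$$
where $\mu(w)$ is the column of all monomials of the appropriate degree $k$, and $G_l$ is a symmetric matrix over $R$.

Let $K_l$ be the set of $x\in K$ at which $G_l(x)$ is positive definite. It is open in $K$. We have $K_l\subset K_{l+1}$: if $\sum_jh_j(w)h_j(w')$ is formed with a basis $h_j$ of the forms of some degree, then its product with $\langle w,w'\rangle$ is formed with the $w_ih_j$, and these span the forms of the next degree. By Quillen's theorem the $K_l$ cover $K$. Hence $K_l=K$ for some $l$.

For this $l$, the matrix $G_l^{1/2}$ is analytic and invertible near $K$. So the entries $e_i$ of the column $G_l^{1/2}\mu(b)$ generate $J^k$. Moreover $\sum_ie_i\otimes e_i=[\langle w,w'\rangle^lH]$. This form is balanced, which is \eqref{balance}.
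\end{proof}

\subsection{Construction of the matrix}
Let $e$ be the column of the generators $e_i$ from Proposition \ref{tensor}. Since $J^k$ is a $B$-module, there is a matrix $T$ over $R$ with $ze=Te$. We correct $T$ by relations between the generators.

Consider the surjection $R^N\otimes_RR^N\to J^k\otimes_RJ^k$ which sends a matrix $C$ to $\sum_{i,j}C_{ij}\,e_i\otimes e_j$. By right exactness of the tensor product, its kernel consists of the matrices $S_1+S_2^T$ with $S_1e=S_2e=0$. Equation \eqref{balance} says that $T-T^T$ is in this kernel. So
$$
T-T^T=S_1+S_2^T,\qquad S_1e=S_2e=0 .
$$
Subtracting the transposed equation and dividing by two, we get
$$
T-T^T=S-S^T,\qquad\text{where } S=\tfrac12(S_1-S_2).
$$
Hence $A=T-S$ is a symmetric matrix over $R$, and $Ae=ze$.

The column $e\in B^N$ is not zero and $B$ is a domain. Therefore $\det(zI-A)=0$ in $B=R[z]/(P)$. In other words $P$ divides $\det(zI-A)$ in $R[z]$, and Theorem \ref{many} is proved.

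\section{Antisymmetric matrices}

Following \cite{KP}, call a polynomial \eqref{P} with real analytic coefficients {\it antihyperbolic} if all its roots are purely imaginary.

\begin{theorem}
Let $P$ be an antihyperbolic polynomial of degree $d$ on a real analytic manifold $M$.
\begin{enumerate}
\item If $M$ is a connected noncompact surface, then $P^2$ is the characteristic polynomial of an analytic family of real antisymmetric $2d\times2d$ matrices on $M$.
\item In any dimension, near every compact subset of $M$, $P$ divides the characteristic polynomial of an analytic family of real antisymmetric matrices.
\end{enumerate}
\end{theorem}

\begin{proof}
The polynomial $i^{-d}P(x,iz)$ is monic and hyperbolic. Let $A$ be the matrix given for it by Theorem \ref{two}, or by Theorem \ref{many}. Then $\det(zI-iA)$ is equal to $P$, or divisible by $P$, respectively. Since $P$ has real coefficients, the same holds for $\det(zI+iA)$. The product of these two determinants is the characteristic polynomial of the antisymmetric matrix
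$$
\begin{pmatrix}0&A\\-A&0\end{pmatrix}. \qedhere
$$
\end{proof}

\begin{exam}
The square in (i) is needed. The determinant of an antisymmetric $2\times2$ matrix is the square of one of its entries. So $z^2+x_1^2+x_2^2$ is not the characteristic polynomial of such a matrix with analytic entries.
\end{exam}

\end{document}
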